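\documentclass[a4paper,amsmath,amssymb,pre,twocolumn]{revtex4-1}

\usepackage{hyperref}
\def\er{Erd\H{o}s-R\'enyi}
\def\T{\mathcal{T}}

\begin{document}

\title{Weak percolation on arbitrary multiplex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In weak percolation, a vertex of a multiplex network functions if it is a seed or has a functioning neighbor in each of the $M$ layers.
The order of the resulting transition is known for locally tree-like random networks.
Here we allow any pattern of loops, edge overlap and correlations, and find exactly the fraction of random seeds that rules out a discontinuous transition.
It is $f_*=1-1/(M-1)$ for the pruning model and $f_*=1-1/M$ for the bootstrap model.
Above $f_*$, the active fraction is analytic and the mean avalanche size is bounded on every multiplex.
The giant cluster is then continuous on every sparse multiplex that cannot be split by removing a vanishing fraction of its vertices.
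For each positive seed fraction below $f_*$, we construct networks of this kind on which both quantities jump.
We also obtain the optimal bound on the response of the pruning model to damage, which gives a test for missing layers in networks of any size and structure.
\end{abstract}

\maketitle

\section{Introduction}

The components of many complex systems need several kinds of support at once, and each kind is delivered through its own network.
Such systems are described by multiplex networks, in which one set of vertices carries several layers of edges \cite{kivela}.
A failure in one layer can then cause failures in the others, and a small amount of damage may bring down a finite fraction of the system \cite{buldyrev,baxter2012}.

Baxter, Dorogovtsev, Mendes and Cellai \cite{weak} introduced two local models of this effect, Weak Pruning Percolation (WPP) and Weak Bootstrap Percolation (WBP).
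In both, a vertex needs an active neighbor in each of the $M$ layers, unless it belongs to a fraction $f$ of invulnerable vertices, or seeds.
On {\er} layers they found that two-layer WPP has only a continuous transition.
Three-layer WPP and two-layer WBP have a line of discontinuous transitions, which for identical layers ends at $f\approx0.088$.
They suggested that this difference could reveal a missing layer.

The theory has since been extended to multiplex $k$-cores \cite{azimi}, to any number of layers with heavy-tailed degree distributions \cite{exotic,book}, and to overlapping edges \cite{overlap}.
Related models of resource supply were studied in Ref.~\cite{min}.
For mutually connected clusters, autonomous or reinforced vertices are known to suppress the collapse \cite{parshani,schneider,yuan}.
In particular, Yuan et al.\ \cite{yuan} showed that a reinforced fraction of $0.1756$ suffices for two interdependent {\er} networks of any mean degree.
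These analytical results come from self-consistency equations for tree-like random ensembles.
They do not say what happens on a clustered, modular, spatial or designed network, where other mechanisms of collapse can operate \cite{xue}.
In particular, they leave open whether an observed discontinuity is due to a hidden layer or to the structure of the known ones.

In this paper we determine the seed fraction that excludes a discontinuity whatever the network.
Let
\begin{equation}
k=\begin{cases}M-1&\text{for WPP},\\ M&\text{for WBP},\end{cases}
\qquad f_*=1-\frac1k .
\label{eq:fstar}
\end{equation}
We prove that for $f>f_*$ the active fraction has no singularity of any order on any sequence of multiplexes.
In the same range, the giant cluster is continuous on all sparse networks without macroscopic bottlenecks.
For every $0<f<f_*$, both quantities can jump on such networks.
Thus the continuity of two-layer WPP, where $f_*=0$, does not depend on the tree-like property.
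For three-layer WPP and two-layer WBP, the seed fraction that guarantees continuity is $1/2$, far above the {\er} value.

In Sec.~\ref{sec:models} we define the models and prove a counting inequality on which our bounds rest.
In Sec.~\ref{sec:active} we apply it to the active fraction, and in Sec.~\ref{sec:giant} to the giant cluster.
In Sec.~\ref{sec:jump} we show that $f_*$ cannot be lowered.
Avalanches are treated in Sec.~\ref{sec:avalanches}, and Sec.~\ref{sec:conclusions} contains our conclusions.

\section{The models}
\label{sec:models}

\subsection{Formalism}

A multiplex consists of $M\ge2$ arbitrary undirected graphs on the same $N$ vertices.
An $m$-neighbor of a vertex is a neighbor in layer $m$.
The \emph{aggregate graph} joins two vertices if they are neighbors in some layer, and $q_v$ is the degree of $v$ in this graph.

Each vertex independently receives a state $\sigma_v$.
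It is \emph{damaged} ($\sigma_v=0$), \emph{ordinary} ($\sigma_v=1$) or a \emph{seed} ($\sigma_v=2$), with probabilities
\begin{equation}
w_0=1-p,\qquad w_1=p(1-f),\qquad w_2=pf .
\end{equation}
Call a set of undamaged vertices \emph{self-supporting} if each of its ordinary members has a neighbor inside the set in every layer.
In WPP, ordinary vertices lacking a neighbor in some layer are pruned repeatedly, so the active set is the largest self-supporting set.
In WBP only the seeds are active at first, and an ordinary vertex is activated once it has an active neighbor in every layer.
In both models, raising a state can only enlarge the active set.

Let $P_v(p,f)$ be the probability that $v$ is active at the end, and let $\rho=N^{-1}\sum_vP_v$ be the active fraction.
Clusters are the connected components of the active set in the aggregate graph.
As in Ref.~\cite{weak}, $S$ is the probability that a random vertex lies in the largest cluster.
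A transition is discontinuous if a limit of $\rho$ or $S$ as $N\to\infty$ has a jump.
We write $\langle\cdot\rangle$ for the average over states and set
\begin{equation}
c=M-k+1,\qquad \gamma=1-k(1-f).
\end{equation}
So $c=2$ for WPP and $c=1$ for WBP, and $\gamma>0$ exactly when $f>f_*$.

Suppose that we know the network, but must inspect a vertex to learn its state.
We are asked a series of questions of the form ``is $v$ active?'', each of which may depend on the earlier answers.
Let $n_i$ be the number of vertices found so far in state $i$.

\emph{Counting inequality. On every multiplex there is a deterministic procedure that answers the questions correctly, never inspects a vertex twice, and after $j$ answers satisfies}
\begin{equation}
n_2\le(k-1)\,n_1+cj .
\label{eq:count}
\end{equation}
\emph{It begins each question by inspecting $v$, unless this has already been done.}

On a tree the meaning is simple.
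Finding a seed meets one outstanding demand for support, while finding an ordinary vertex replaces one demand by $k$ others.
With loops, the loss of a vertex can reopen the demands of many vertices explored earlier.
We now show that a suitable order of inspection preserves Eq.~(\ref{eq:count}) in spite of this.

\subsection{Weak Pruning Percolation (WPP)}

At any moment, each inspected vertex is a seed, or is \emph{dead} (known to be inactive), or belongs to a forest of ordinary vertices that we maintain.
Damaged vertices are dead as soon as they are inspected.

A forest vertex $x$ has one \emph{slot} $(x,m)$ for each layer.
Each forest edge is an edge of some layer $m$, and it \emph{occupies} slot $m$ at both of its ends.
No slot is occupied twice.
The remaining slots are \emph{open} or \emph{filled}, and they start out open.
A tree without open slots is \emph{complete}.
Inspected seeds and vertices of complete trees are called \emph{confirmed}.
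We use two operations on an open slot $(x,m)$.
\begin{itemize}
\item[(F)] If $x$ has a confirmed $m$-neighbor, fill the slot.
\item[(D)] If all $m$-neighbors of $x$ are dead, declare $x$ dead and delete it from the forest. The slots at the other ends of its forest edges become open.
\end{itemize}
Complete trees are never altered.
Hence the confirmed vertices always form a self-supporting set, and dead vertices are indeed inactive.

To answer a question about $v$, we first inspect it if necessary.
If it is newly found to be ordinary, it becomes a tree with one vertex.
We then repeat the following round.

Apply (F) and (D) until neither is possible.
If $v$ is dead or confirmed, give the answer.
Otherwise $v$ lies in an incomplete tree $\T_0$.
Write $\T\to\T'$ if $\T$ has an open slot $(x,m)$ such that $x$ has an $m$-neighbor in $\T'$.
Consider $\T_0$ and the trees reachable from it along arrows.
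They are all incomplete, since (F) does not apply.
If one of them has an open slot $(x,m)$ for which $x$ has an uninspected $m$-neighbor $y$, inspect $y$.
When $y$ is ordinary, attach it to $x$ by a forest edge in layer $m$.
This ends the round.

If there is no such slot, then every open slot of a reachable tree has a neighbor, in its layer, in a reachable tree, because neither (F) nor (D) applies.
These trees and the confirmed vertices together form a self-supporting set, so we answer that $v$ is active.
Every round gives an answer or inspects a new vertex, so the procedure terminates.
The forest is kept for the next question.

To prove Eq.~(\ref{eq:count}), let $o(\T)$ be the number of open slots of $\T$, and define
\begin{equation}
\Phi=I+\sum_{\T}\max\{o(\T)-1,\,0\}.
\end{equation}
Here $I=1$ if the vertex currently in question lies in an incomplete tree, and $I=0$ otherwise.
We follow the quantity
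\begin{equation}
\Psi=n_2+\Phi-(M-2)\,n_1 ,
\end{equation}
which starts at zero.

A new question raises $\Psi$ by at most 2.
Indeed, if $v$ is a new ordinary vertex, $n_1$ grows by one and $\Phi$ by at most $M$.
In all other cases $\Psi$ grows by at most one.

Operation (F) cannot increase $\Phi$.
Suppose that (D) deletes from $\T$ a vertex with $i$ forest edges.
This leaves $i$ trees, each with an open slot, and with at most $o(\T)-1+i$ open slots in total.
Together they contribute at most $o(\T)-1$ to $\Phi$.
Since $\T$ was incomplete, $I$ does not increase either.

Inspecting a damaged $y$ does not change $\Psi$.
Neither does an ordinary $y$, which raises the number of open slots of an incomplete tree by $M-2$.

Finally, let $y$ be a seed.
Take a shortest chain $\T_0\to\dots\to\T_i$ to the tree containing $x$.
We perform the ensuing operations (F) first along this chain, starting with the slot $(x,m)$.
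If $\T_i$ had at least two open slots, $\Phi$ drops by one.
Otherwise $\T_i$ becomes complete, which for $i>0$ allows us to fill a slot of $\T_{i-1}$, and so on.
Either we meet a tree with at least two open slots, or $\T_0$ becomes complete and $I$ drops to zero.
In each case the fall in $\Phi$ cancels the rise in $n_2$.

So $\Psi\le2j$ after $j$ answers.
As $\Phi\ge0$, this gives Eq.~(\ref{eq:count}).

\subsection{Weak Bootstrap Percolation (WBP)}

Here a depth-first search suffices.
A seed is confirmed when it is inspected.
An ordinary vertex $x$ is \emph{expanded} immediately after its inspection, as follows.
For $m=1,\dots,M$ in turn, we inspect new $m$-neighbors of $x$, expanding the ordinary ones recursively, until $x$ has a confirmed $m$-neighbor or has no uninspected $m$-neighbor left.
At the end of its expansion, $x$ is confirmed if it has a confirmed neighbor in every layer.

To answer a question, we inspect $v$ if necessary and finish all expansions.
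We then run WBP on the inspected vertices alone.
The resulting active set $A'$ contains all confirmed vertices and is contained in the true active set $A$.

Suppose that some inspected vertex lies in $A\setminus A'$, and take the first such vertex to be activated.
In each layer, either it has a confirmed neighbor, or all of its neighbors are inspected, including one that was activated before it.
So it has a neighbor in $A'$ in every layer, a contradiction.
The answer read from $A'$ is therefore correct.

Let $n_+$ be the number of confirmed ordinary vertices.
Apart from at most $j$ vertices, each of the $n_2+n_+$ confirmed vertices was inspected in the search of some layer at some vertex $x$, and it ended that search.
A confirmed $x$ accounts for at most $M$ of them, and an unconfirmed $x$ for at most $M-1$.
Thus
\begin{equation}
n_2+n_+\le j+Mn_++(M-1)(n_1-n_+),
\end{equation}
which is Eq.~(\ref{eq:count}).

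\section{The active fraction on arbitrary networks}
\label{sec:active}

From now on the two models can be treated together.
The bounds in this section hold for each $P_v$.
They therefore hold for $\rho$, and for its average over any ensemble of networks.

\subsection{Response to damage}

For $f>0$ and $0<r<1$, let $z$ be the root in $(0,1)$ of
\begin{equation}
z=r\left[f+(1-f)z^k\right],
\label{eq:z}
\end{equation}
which is unique by convexity, and put
\begin{equation}
\zeta(r,f)=r\left[f+(1-f)z^M\right].
\end{equation}

\emph{For every vertex of every multiplex,}
\begin{equation}
P_v(rp,f)\ge\zeta(r,f)\,P_v(p,f).
\label{eq:damage}
\end{equation}
\emph{If $f_*\le f'\le f$ and $f'>0$, then also}
\begin{equation}
P_v(p,f')\ge(f'/f)^{c}\,P_v(p,f).
\label{eq:seeds}
\end{equation}

To see this, represent the procedure for a single question as a decision tree with three branches at each inspection.
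To each node assign the number $b=c+(k-1)n_1-n_2$.
By Eq.~(\ref{eq:count}), $b\ge0$ at the terminal nodes.
Let $Q$ be the probability that $v$ is active when the states seen at the node are fixed and the others are drawn with probabilities $w_i$.
Define $Q'$ in the same way for another set of probabilities $w_i'$.

Suppose that for some $z\in(0,1]$ the weights $u_0=w_0'$, $u_1=w_1'z^{k-1}$ and $u_2=w_2'/z$ satisfy
\begin{equation}
u_2\ge w_2,\quad u_1+u_2\ge w_1+w_2,\quad \textstyle\sum_iu_i\ge1 .
\label{eq:dominate}
\end{equation}
We claim that $Q'\ge z^bQ$ at every node.
This holds at terminal nodes, where $Q'=Q$ is 0 or 1.
At any other node, monotonicity shows that the values on the three branches obey $0\le Q_0\le Q_1\le Q_2$.
Induction and summation by parts then give
\begin{equation}
Q'=\sum_iw_i'Q_i'\ge z^b\sum_iu_iQ_i\ge z^b\sum_iw_iQ_i=z^bQ .
\end{equation}

For Eq.~(\ref{eq:damage}), let $w_i'$ correspond to $(rp,f)$ and take $z$ from Eq.~(\ref{eq:z}).
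Conditions (\ref{eq:dominate}) hold because $z\le r$, $u_1+u_2=p$ and $u_0\ge1-p$.
At the node where $v$ has just been found ordinary, $b=M$.
With $Q$ evaluated there, $P_v(p,f)=p[f+(1-f)Q]$ and $P_v(rp,f)\ge rp[f+(1-f)z^MQ]$.
Subtracting,
\begin{multline}
P_v(rp,f)-\zeta P_v(p,f)\\
\ge rpf(1-f)(1-z^M)(1-Q)\ge0 .
\end{multline}

For Eq.~(\ref{eq:seeds}), let $w_i'$ correspond to $(p,f')$ and take $z=f'/f$.
Then $u_2=w_2$ and $u_0=w_0$.
Also $u_1+u_2\ge p$, since
\[
f'+(1-f')z^k\ge1-k(1-f')(1-z)\ge z .
\]
The claim at the initial node, where $b=c$, is Eq.~(\ref{eq:seeds}).

For $f>f_*$, Eq.~(\ref{eq:z}) gives $1-z\le1-r+k(1-f)(1-z)$, that is, $1-z\le(1-r)/\gamma$.
Hence
\begin{equation}
1-\zeta\le\chi\,(1-r),\qquad \chi=1+\frac{M(1-f)}{\gamma}.
\label{eq:chi}
\end{equation}
For $f=f_*$ and $k\ge2$, expansion about $r=1$ gives
\begin{equation}
1-\zeta\simeq\frac Mk\sqrt{\frac{2(1-r)}{k-1}} .
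\end{equation}
In both cases $\zeta\to1$ as $r\to1$.
Since $0\le\rho(p,f)-\rho(rp,f)\le1-\zeta$, no limit of $\rho$ can jump as a function of $p$.

For WPP, the factor $\zeta$ cannot be improved at any $r$ or $f$.
Take $M$-regular bipartite graphs of diverging girth, and split each into $M$ perfect matchings, one per layer.
Then $\rho(1,f)=1$.
At $p=r$, we bound $P_v$ from above by turning all vertices beyond a fixed distance from $v$ into seeds.
The resulting tree recursion iterates the right-hand side of Eq.~(\ref{eq:z}) from the value 1, and the bound tends to $\zeta$ as the distance grows.
So $\rho(r,f)\to\zeta(r,f)$.
In this sense the Bethe lattice with one edge of each type per vertex is the most fragile of all multiplexes.

\subsection{Analyticity}

\emph{Along any sequence of multiplexes, every limit of $\rho$ is real analytic in the region $0<p\le1$, $f_*<f\le1$.}

Let $t\ge1$, and let complex numbers $\omega_i$ satisfy
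\begin{equation}
|\omega_0|+|\omega_1|\,t^{k-1}+|\omega_2|/t\le1 .
\label{eq:domain}
\end{equation}
Use these three terms as branch weights in the decision tree.
The total weight of the terminal nodes is then at most one.
Since $t^b\ge1$ at each of them,
\begin{equation}
\sum_{\text{terminal}}|\omega_0|^{n_0}|\omega_1|^{n_1}|\omega_2|^{n_2}\le t^c .
\label{eq:sum}
\end{equation}

Now $P_v$ is a polynomial in $p$ and $f$, namely the sum of $w_0^{n_0}w_1^{n_1}w_2^{n_2}$ over terminal nodes with a positive answer.
At a real point of the region, with $\omega_i=w_i$, the left-hand side of Eq.~(\ref{eq:domain}) equals 1 at $t=1$ and has derivative $-p\gamma<0$ there.
So the inequality is strict for some $t\in(1,2]$, and it persists in a complex neighborhood of $(p,f)$ that does not depend on the network.
In that neighborhood $|P_v|\le4$, and therefore $|\rho|\le4$.
By Montel's theorem every limit of $\rho$ is analytic.

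\section{The giant cluster on cohesive networks}
\label{sec:giant}

For $S$ some assumption on the network is unavoidable, since $f=1$ is ordinary site percolation.
For example, arrange $2^n$ groups of $n$ vertices in a ring.
Join consecutive groups completely, alternately in layers 1 and 2, and consider WPP as $n\to\infty$.
For $p>1/2$, with high probability no group is entirely damaged, and both $\rho$ and $S$ tend to $p$.
For $p<1/2$, entirely damaged groups cut the ring into arcs of $o(N)$ vertices, so $S\to0$ for every $f$.
If $f=0$, pruning then spreads around the ring and $\rho\to0$ as well.
This also shows that the condition $f>0$ is needed for two-layer WPP in Sec.~\ref{sec:active}.

We call a sequence of multiplexes \emph{sparse} if the mean aggregate degree is at most a constant $\bar q$.
We call it \emph{cohesive} if for each $\delta>0$ there is $\kappa>0$ such that, for large $N$, any two disjoint sets of at least $\delta N$ vertices are joined by at least $\kappa N$ vertex-disjoint paths in the aggregate graph.
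By Menger's theorem, this means that removing $o(N)$ vertices cannot separate two macroscopic parts.

Examples are \emph{expanders}, in which degrees are bounded and every set $X$ with $|X|\le N/2$ has at least $h|X|$ outside neighbors, for a fixed $h>0$ \cite{hoory}.
Adding edges preserves cohesion, so it is enough that one layer is an expander.
Hubs, short loops, overlap and correlations are all allowed.

\emph{On a sparse cohesive sequence, every limit of $S$ is continuous in the region $0<p\le1$, $f_*<f\le1$, and the second largest cluster has mean size $o(N)$.
On expanders, any two points of a compact subset of this region satisfy}
\begin{equation}
|S(p,f)-S(p',f')|\le C\,(\epsilon+1/N)^{\alpha},
\label{eq:holder}
\end{equation}
\emph{where $\epsilon=|p-p'|+|f-f'|$, and $C,\alpha>0$ depend only on the subset, $M$, $h$ and the maximum degree.}

The proof adapts ideas from independent percolation.
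One is that two distinct large clusters rarely touch \cite{akn,hutchcroft}.
Another is that expansion brings large clusters close to each other \cite{abs,alimohammadi}.
Active vertices in weak percolation are not independent, and Eq.~(\ref{eq:count}) is what allows these ideas to be used.

\subsection{Large clusters and bridges}

The \emph{volume} of a set is the sum of its degrees $q_v$.
Fix an integer $\Lambda\ge2$, and call a cluster \emph{large} if its volume is at least $\Lambda$.
Let $F_{v,\Lambda}$ be the indicator that $v$ lies in a large cluster, and put $S_\Lambda=N^{-1}\sum_v\langle F_{v,\Lambda}\rangle$.

We can evaluate $F_{v,\Lambda}$ with at most $\Lambda$ questions.
We ask about $v$, and then about neighbors of the part of its cluster already found, stopping when that part reaches volume $\Lambda$ or has no new neighbors.
Let $T$ be the number of inspections.
Each inspected state is independent of the earlier ones, so $\langle n_i\rangle=w_i\langle T\rangle$.
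Averaging Eq.~(\ref{eq:count}) and using $w_2-(k-1)w_1=p\gamma$, we find
\begin{equation}
\langle T\rangle\le a\Lambda,\qquad a=\frac{2}{p\gamma}.
\label{eq:T}
\end{equation}

Couple the states at $(p,f)$ and $(p',f')$, independently over vertices, so that each differs with probability at most $\epsilon$.
The two values of $F_{v,\Lambda}$ agree unless an inspected state differs.
Therefore
\begin{equation}
|S_\Lambda(p,f)-S_\Lambda(p',f')|\le a\Lambda\epsilon .
\label{eq:lipschitz}
\end{equation}

Write $s=pf$, and let $\sigma^y$ be the configuration obtained by turning $y$ into a seed.
For $F=F_{v,\Lambda}$ we have
\begin{align}
\sum_y\langle F(\sigma^y)-F(\sigma)\rangle
&=\frac1s\Big\langle F\sum_y(\mathbf 1_{\sigma_y=2}-s)\Big\rangle\nonumber\\
&=\frac1s\langle F\,(n_2-sT)\rangle
\le\sqrt{\frac{a\Lambda}{s}} .
\label{eq:influence}
\end{align}
In the second step, uninspected vertices contribute zero on average.
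The last step uses the Cauchy--Schwarz inequality and the martingale identity $\langle(n_2-sT)^2\rangle=s(1-s)\langle T\rangle$.
This is the argument of O'Donnell and Servedio \cite{odonnell}.

Call $y$ a \emph{bridge} if two distinct large clusters of $\sigma$ belong to one cluster of $\sigma^y$.
Suppose that the smaller of their volumes lies in $[2^i\Lambda,2^{i+1}\Lambda)$.
Turning $y$ into a seed then changes $F_{v,2^{i+1}\Lambda}$ from 0 to 1 throughout that cluster.
So $\sum_vq_vF_{v,2^{i+1}\Lambda}$ grows by at least $2^i\Lambda$.
By Eq.~(\ref{eq:influence}), the mean number of bridges obeys
\begin{equation}
\langle N_{\rm br}\rangle\le\sum_{i\ge0}\frac{\bar qN}{2^i\Lambda}\sqrt{\frac{2^{i+1}a\Lambda}{s}}
\le5\bar qN\sqrt{\frac{a}{s\Lambda}} .
\label{eq:bridges}
\end{equation}

\subsection{Uniqueness and continuity}

Fix $\delta$ and the corresponding $\kappa$.
Choose integers $\ell\ge3/\kappa$ and $D\ge\max\{2,3\bar q/\kappa\}$.
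Call a path \emph{good} if it has at most $\ell$ vertices, all of degree at most $D$.
In a family of disjoint paths, at most $\kappa N/3$ are too long, and at most $\kappa N/3$ contain a vertex of degree above $D$.
Hence any two disjoint sets of at least $\delta N$ vertices are joined by a good path.

Set aside the large cluster with the most vertices, if there is one, and let $R$ be the number of vertices in the other large clusters.
Every cluster with at least $\Lambda$ vertices is large.
So the second largest cluster has at most $R+\Lambda$ vertices, and
\begin{equation}
|S-S_\Lambda|\le(\langle R\rangle+\Lambda)/N .
\label{eq:SR}
\end{equation}

Suppose that $R\ge4\delta N$.
Distribute all the large clusters between two sets $X$ and $Y$, always adding the next cluster to the smaller set.
The final sizes differ by at most the size of the biggest cluster, so both are at least $R/2\ge2\delta N$.
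Fewer than $\delta N$ vertices of $X$ can lack a good path to $Y$.
Hence at least $\delta N$ vertices of $X$ have one.

Along such a path $y_1,y_2,\dots$, turn the vertices into seeds one at a time.
Its endpoints start in distinct large clusters and finish in the same one.
So for some $i\le\ell$, the vertex $y_i$ is a bridge after $y_1,\dots,y_{i-1}$ have been made seeds.
For a fixed path $y_1,\dots,y_i$, this event has probability at most $s^{-(i-1)}$ times the probability that $y_i$ is a bridge in $\sigma$.
At most $D^{i-1}$ good paths of $i$ vertices end at a given vertex.
Summing over paths gives
\begin{equation}
\delta N\,{\rm Prob}(R\ge4\delta N)\le\langle N_{\rm br}\rangle\sum_{i=1}^{\ell}(D/s)^{i-1}.
\end{equation}
With Eq.~(\ref{eq:bridges}), we obtain
\begin{equation}
\frac{\langle R\rangle}{N}\le4\delta+\frac{5\bar q}{\delta}\left(\frac Ds\right)^{\ell}\sqrt{\frac{a}{s\Lambda}} .
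\label{eq:R}
\end{equation}

Choose first $\delta$ small, then $\Lambda$ large, and then $N$ large.
This makes the right-hand side of Eq.~(\ref{eq:SR}) as small as we wish, uniformly on compact subsets of the region.
The statement about the second cluster follows, and Eq.~(\ref{eq:lipschitz}) gives the continuity of every limit of $S$.

On an expander, the neighborhood of a set grows by a factor of at least $1+h$ per step until it exceeds half of the network.
So for all $\delta\le1/2$, good paths exist with $D$ the maximum degree and $\ell=O(\ln(1/\delta))$.
The last term of Eq.~(\ref{eq:R}) is then $O(\delta^{-\theta}\Lambda^{-1/2})$ for some constant $\theta>0$.
Taking $\delta=\Lambda^{-1/(2\theta+2)}$ and $\Lambda=\lceil(\epsilon+1/N)^{-1/2}\rceil$ proves Eq.~(\ref{eq:holder}) for small $\epsilon+1/N$.
Enlarging $C$ covers the remaining values.

\section{Discontinuous transitions below $f_*$}
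\label{sec:jump}

\emph{For each model with $k\ge2$, and each $0<f<f_*$, there are a sequence of $M$-layer expanders, a point $p_c\in(0,1)$ and a constant $\Delta_0>0$ with the following property.
Whenever $p_-<p_c<p_+$,}
\begin{equation}
\liminf_{N\to\infty}\,[S(p_+,f)-S(p_-,f)]\ge\Delta_0 ,
\label{eq:jump}
\end{equation}
\emph{and the same holds for $\rho$.}

The construction combines many steps that amplify damage with one step that corrects it, in the manner of circuits built from unreliable components \cite{moore}.

\subsection{Gates and relays}

We first build a circuit out of three kinds of vertices: gates, relays and leaves.
Some neighbors of a vertex are called its \emph{inputs}, and it is their \emph{parent}.
All edges are undirected.

In WPP, each circuit vertex is joined to its parents in a single \emph{output layer}.
A gate has one input in each of the other $k$ layers.
A relay has a group of two inputs in each of those layers, making $g=k$ groups.

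In WBP, a gate has one input in each of the $k=M$ layers.
A relay has $g=1$ group of two inputs, and each of these is joined to it in all $M$ layers.
A relay is again joined to its parents in a single output layer.

A \emph{block} is a tree with a relay at the top.
Each input of the relay heads a $k$-ary tree with $L$ levels of gates.
The lowest gates have $B=2gk^L$ inputs still to be assigned, each in a definite layer, and we number them $1,\dots,B$.

For each stage $t=0,\dots,n$, each word $W\in\{1,\dots,B\}^n$ and each layer $m$, take a relay $(t,W,m)$ with output layer $m$.
For $t\ge1$ it heads its own block.
If input $i$ of this block belongs to layer $m'$, we assign to it the relay $(t-1,W',m')$, where $W'$ is $W$ with its $t$th letter replaced by $i$.
For $t=0$, the block is instead a relay with $J$ leaves in each group of inputs.

A relay has at most $BM$ parents, and a gate or leaf has exactly one.
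Different downward routes from a relay to a given stage end at different words, so its descendants form a tree.
Below we shall give each relay one further neighbor, in its output layer.

Define the property of being \emph{on} from the bottom up.
Seeds are on, while damaged vertices and ordinary leaves are not.
An ordinary gate is on if all of its inputs are on.
An ordinary relay is on if each of its groups contains an input that is on.
We need two facts:
\begin{itemize}
\item[(a)] every active relay is on;
\item[(b)] a relay that is on, and has a seed neighbor in its output layer, is active.
\end{itemize}

In WPP, an active ordinary vertex has active neighbors in all layers other than its output layer, and these can only be inputs.
Induction from the bottom gives (a).
For (b), take the seed neighbor, the relay, and the descendants reached from it through vertices that are on.
They form a self-supporting set.

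In WBP, every vertex that is on is active, which gives (b).
For (a), activate vertices one at a time, seeds first.
We show by induction on time that each activated relay is on, and so is each gate or leaf activated while its parent is still inactive.
An ordinary leaf cannot precede its parent.
An ordinary gate that precedes its parent must follow all of its inputs, which are therefore on.
An ordinary relay needs an active neighbor outside its output layer, so it follows one of its inputs, which is therefore on.

\subsection{The transition}

Let $x_t(p)$ be the probability that a relay of stage $t$ is on.
Because its descendants form a tree, we have exactly
\begin{align}
x_0&=p\left\{f+(1-f)\left[1-(1-pf)^J\right]^g\right\},\\
x_t&=H_p(x_{t-1}),\qquad H_p=U_p\circ G_p^{\circ L},
\end{align}
where $G_p^{\circ L}$ denotes the $L$th iterate and
\begin{align}
G_p(x)&=p\left[f+(1-f)x^k\right],\\
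U_p(x)&=p\left\{f+(1-f)\left[1-(1-x)^2\right]^g\right\}.
\end{align}
These functions increase with $x$ and with $p$.

Since $f<f_*$, we have $G_1'(1)>1$.
So $G_1$ has a fixed point $z_1<1$ that attracts all of $[0,1)$.
Choose $x_\pm$ with $U_1(z_1)<x_-<x_+<1$, and then $L$ so large that
\begin{equation}
H_1(x_+)\le x_- .
\label{eq:gap}
\end{equation}
On the other hand, $H_1(1)=1$ and $H_1'(1)=0$.
Hence there is $\tilde x\in(x_+,1)$ with $H_1(\tilde x)>\tilde x$.
Choose $J$ so that $x_0(1)>\tilde x$.
By continuity, for $p$ close to 1 we have $x_t(p)\ge\tilde x$ for all $t$.

Let $p_c$ be the infimum of those $p$ for which $x_t(p)>x_+$ for all $t$.
Then $x_+\le p_c<1$.
For $p>p_c$, every $x_t$ exceeds $x_+$.
For $p<p_c$, some $x_t$ is at most $x_+$, and by Eq.~(\ref{eq:gap}) all later terms are at most $x_-$.
We write $\Delta=x_+-x_-$ for this gap.

It remains to make the network an expander and transfer the gap to $\rho$ and $S$.
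Let the circuit have $N_0$ vertices, of which $N_1$ are relays.
Then $N_0\le C_0N_1$, with $C_0$ independent of $n$.
Put $s_0=p_cf/2$, take an even integer $K\ge4/s_0$, and set $\eta=s_0\Delta/(4KC_0)$.

Add a \emph{backbone} of $N_2=KN_0$ vertices.
In layer 1, let it carry an expander in which any two disjoint sets of at least $\eta N_2$ vertices are joined by an edge.
A random regular graph of sufficiently large fixed degree has these properties with high probability, by its spectral gap and the expander mixing lemma \cite{hoory}.
Join each relay, in its output layer, to its own backbone vertex, called its \emph{partner}.
Each block together with its partner is connected and has bounded size, and contracting these sets leaves a graph with the backbone as a spanning subgraph.
The whole network is therefore an expander.

By monotonicity we may assume $p_->p_c/2$.
Couple the configurations at $p_\pm$, independently over vertices, so that $\sigma^-\le\sigma^+$.
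Let $Z$ count the relays that are on in $\sigma^+$ but not in $\sigma^-$, and whose partner is a seed in $\sigma^-$.
As $n\to\infty$,
\begin{equation}
\langle Z\rangle\ge[s_0\Delta-o(1)]\,N_1 .
\end{equation}
By (a) and (b), these relays are inactive in $\sigma^-$ and active in $\sigma^+$.
This gives the jump in $\rho$.

Now let $\Gamma$ be the largest connected set of backbone seeds in $\sigma^-$.
Fewer than $2\eta N_2\le s_0\Delta N_1/2$ backbone seeds lie outside $\Gamma$.
Otherwise, distributing their components as in Sec.~\ref{sec:giant} would give two sets of size at least $\eta N_2$ with no edge between them.

With probability tending to one there are at least $s_0N_2\ge4N_0$ backbone seeds, and then $|\Gamma|>3N_0$.
A backbone vertex that is not a partner has edges in one layer only, so it is active only if it is a seed.
A cluster disjoint from $\Gamma$ thus has at most $N_0+N_1+2\eta N_2<3N_0$ vertices.
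It follows that the largest cluster of $\sigma^-$ contains $\Gamma$.
In $\sigma^+$ this cluster gains at least $Z-2\eta N_2$ relays.
This proves Eq.~(\ref{eq:jump}), with
\begin{equation}
\Delta_0=\frac{s_0\Delta}{2C_0(K+1)} .
\end{equation}

\section{Avalanches}
\label{sec:avalanches}

In Ref.~\cite{weak}, the hybrid transition was traced to a divergence of the mean avalanche size.
For $f>f_*$ we can bound both the size and the duration of cascades on every network.

Define the avalanche of $y$ as the set of vertices that cease to be active if $y$ is damaged.
It is empty when $y$ is inactive.
The mean number of active vertices is linear in the retention probability of each single vertex.
Differentiating shows that the sum over $y$ of the mean avalanche sizes equals $Np\,\partial\rho/\partial p$.
By Eqs.~(\ref{eq:damage}) and (\ref{eq:chi}), the mean size per active vertex therefore satisfies
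\begin{equation}
\frac p\rho\frac{\partial\rho}{\partial p}\le\chi=
\begin{cases}
\dfrac{2-f}{1-(M-1)(1-f)}&\text{for WPP},\\[3mm]
\dfrac{1}{1-M(1-f)}&\text{for WBP}.
\end{cases}
\label{eq:avalanche}
\end{equation}

Next suppose that all vertices are updated in parallel.
The status of $v$ is settled within $n_1$ steps, where $n_1$ refers to the single question about $v$.
For WPP, an inactive $v$ is still inactive when all uninspected vertices are made seeds.
Only $n_1$ vertices can then be pruned, and by monotonicity $v$ is pruned no later in the true configuration.
For WBP the same argument applies to an active $v$, with the uninspected vertices damaged.

The inequality (\ref{eq:domain}) is strict at $\omega_i=w_i$ for some $t\le2$.
We may therefore multiply $\omega_1$ by a factor $\lambda>1$ that depends only on $p$, $f$ and $k$.
Equation~(\ref{eq:sum}) then gives $\langle\lambda^{n_1}\rangle\le4$.
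So the whole process lasts $\tau$ steps or more with probability at most $4N\lambda^{-\tau}$.
Its duration is $O(\ln N)$, even on networks of large diameter.

\section{Conclusions}
\label{sec:conclusions}

We have found the exact seed fraction $f_*=1-1/k$ above which weak percolation cannot be discontinuous.
For the active fraction this holds on every multiplex, and for the giant cluster on every sparse cohesive one.
The threshold is the same for $M$-layer WPP and $(M-1)$-layer WBP.
The correspondence between these models, noticed in Ref.~\cite{weak} from the equations for tree-like networks, thus governs the worst case over all networks too.

The results give the diagnosis of missing layers a basis that does not depend on a network model.
If a system follows the WPP rule with random damage and a fraction $f>0$ of random seeds, a jump in its active fraction implies
\begin{equation}
M>1+\frac1{1-f}.
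\end{equation}
Any such jump requires at least three layers, and one at $f\ge1/2$ requires at least four.
It is not necessary to reach a transition or a large size, since Eqs.~(\ref{eq:damage}), (\ref{eq:seeds}) and (\ref{eq:avalanche}) hold at every $N$.
For instance, no two-layer network has a mean pruning avalanche larger than $(2-f)/f$.

Our bounds on $\rho$ and $S$ concern averages over damage and seeds, and a single realization can still depend strongly on a dominant hub.
We have not decided whether $S$ is continuous at $f=f_*$ exactly, nor how far the threshold falls when $p$ is fixed below one.
The WBP networks of Sec.~\ref{sec:jump} use overlapping edges, unlike the WPP ones, and we have not shown that this can be avoided.
It would also be useful to know whether a counting inequality like Eq.~(\ref{eq:count}) holds for mutually connected clusters, where support is not local.

\end{document}
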